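\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\h}{\mathrm H}
\newcommand{\wt}{\widetilde}
\newcommand{\lot}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\per}{\mathsf{per}}

\begin{document}

\title[The derived classification of graded gentle algebras]{A short proof of the derived classification of graded gentle algebras}
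\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jin, Schroll and Wang, conjectured by Lekili and Polishchuk, that the graded surface with stops is a complete derived invariant of a homologically smooth graded gentle algebra. We show directly that every triangle equivalence of partially wrapped Fukaya categories takes some admissible dissection to an admissible dissection. The argument works over any field and treats all surfaces and line fields at once. It uses no silting objects, no arc complexes and no classification of line fields.

Separately, we give an elementary proof of the criterion of Jin, Schroll and Wang for the existence of silting objects.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic problem about derived categories is to decide when two of them are equivalent. Tilting theory and its variants produce equivalences, but to rule one out requires invariants, and a complete list of invariants is known for few families of algebras.

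The gentle algebras of \cite{AS} form such a family, for a geometric reason. Haiden, Katzarkov and Kontsevich \cite{HKK} showed that the partially wrapped Fukaya category of a graded surface with stops is the perfect derived category of a homologically smooth graded gentle algebra. By \cite{LP,OPS}, every such algebra arises from a surface. Lekili and Polishchuk conjectured that the category determines the surface \cite[Remark 3.19]{LP}. Jin, Schroll and Wang \cite{JSW} proved this, using a classification of the surfaces whose categories have silting objects.

Our main purpose is to give a short proof of the conjecture which does not pass through silting theory. We then reprove the silting classification on its own. The precise statements follow.

\subsection{The graded surface as a complete derived invariant}

The main theorem is \cite[Theorem 7.1]{JSW}. The algebras in it need not be finite dimensional.

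\begin{Thm}[Theorem \ref{Thm:main}]\label{Thm:intro}
For $i=1,2$, let $A_i$ be a homologically smooth graded gentle algebra with surface model $(S_i,M_i,\eta_i,\Delta_i)$. The algebras $A_1$ and $A_2$ are derived equivalent if and only if some orientation preserving homeomorphism $S_1\to S_2$ takes $M_1$ to $M_2$ and the homotopy class of $\eta_1$ to that of $\eta_2$.
\end{Thm}

The `if' part is due to \cite{HKK,LP}. We know of two proofs of the converse. The proof in \cite{JSW} extends the method used for ungraded algebras by Amiot, Plamondon and Schroll \cite{APS}, in which a silting object supplies a dissection of the surface. Silting objects need not exist in the graded case, so one first determines when they do. The remaining cases are handled by cutting the surface and following the numerical invariants of \cite{LP} through an induction. The second proof, due to Opper \cite{O25} and extending \cite{O19}, passes from an equivalence to a map of arc complexes and then to a diffeomorphism. It is part of a computation of derived Picard groups, and it also covers proper non-smooth algebras and surfaces without stops, which we do not consider.

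We keep the last step of \cite{APS,JSW}, which reads off the surface from the algebra of a dissection. Everything before that step is replaced by a direct proof of the following statement.

\begin{Thm}[Theorem \ref{Thm:dissection}]
Every triangle equivalence between partially wrapped Fukaya categories of graded surfaces with stops takes some admissible dissection to an admissible dissection.
\end{Thm}

The proof has three steps.
\begin{enumerate}[\rm(1)]
\item The objects given by closed curves lie in a proper thick subcategory, and any dissection can be moved off a proper thick subcategory by sliding its arcs over one another. So we may assume that our arcs are sent to open curves.
\item Define the length of a perfect complex as the dimension of its cohomology after reduction modulo the arrows. Indecomposable projectives have length $1$. If two of the open curves crossed, they would be the diagonals of a quadrilateral whose sides also have length $1$. This is impossible, because the three lengths in an exact triangle have even sum.
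\item The resulting disjoint arcs form a basis of a relative homology group, so they form a dissection.
\end{enumerate}
To our knowledge, steps (1) and (2) have not been used for this problem before. Apart from elementary surface topology, our input is the construction of the categories and the description of their indecomposable objects in \cite{HKK}, on which \cite{JSW} also relies. We do not need the description of morphism spaces by intersection points.

\subsection{Silting objects}

An object $P$ is \emph{silting} if it generates the category as a thick subcategory and $\Hom(P,P[n])=0$ for $n>0$. The following is \cite[Theorem 6.1 and Corollary 6.2]{JSW}.

\begin{Thm}[Theorem \ref{Thm:silting}]
The partially wrapped Fukaya category of $(S,M,\eta)$ fails to have a silting object in exactly two cases:
\begin{enumerate}[\rm(i)]
\item a boundary component without stops has negative winding number;
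\item $S$ is a one-holed torus with one stop, and all non-separating simple closed curves have winding number zero.
\end{enumerate}
\end{Thm}

We prove this in Section \ref{Sec:silting}, again without the classification of line fields. It plays no part in our proof of Theorem \ref{Thm:intro}.

\section*{Conventions}

We work over an arbitrary field $\Bbbk$, and all categories and functors are $\Bbbk$-linear. A graded algebra $A$ is viewed as a dg algebra with zero differential. We write $\D(A)$ for its derived category of right modules and $\per(A)$ for the subcategory of compact objects. Paths are composed from left to right, and $\Hom^*(X,Y)=\bigoplus_n\Hom(X,Y[n])$.

Quivers and surfaces are connected. This loses nothing, since a triangle equivalence matches the blocks of the two categories. We exclude the disc with one stop, whose category is zero.

\section{Surface models and partially wrapped Fukaya categories}\label{Sec:prelim}

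This section recalls what we need from \cite{HKK} and proves some elementary facts about dissections and coverings.

\subsection{Admissible dissections and their algebras}

A \emph{graded surface with stops} $(S,M,\eta)$ consists of a compact oriented surface $S$, a finite nonempty set $M\subset\partial S$ of \emph{stops}, and a line field $\eta$. Put $N=\partial S\setminus M$. The components of $N$ are intervals, called \emph{marked intervals}, and circles, called \emph{non-stopped boundary components}. We orient $\partial S$ with $S$ on its left. Winding numbers $w_\eta$ are normalised so that the boundary of a disc has winding number $2$.

\begin{Def}
An \emph{open curve} is an unoriented path with endpoints in $N$ which is not homotopic into $N$; homotopies keep the endpoints in $N$. An \emph{arc} is an embedded open curve. A \emph{grading} of a curve is a homotopy class of homotopies, along the curve, from $\eta$ to the tangent line. An \emph{admissible dissection} is a set $\Delta$ of disjoint graded arcs which cuts $S$ into discs, called \emph{polygons}, with exactly one stop each.
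\end{Def}

A \emph{boundary path} of $\Delta$ is a nonconstant path in $N$ which follows the orientation and runs from an endpoint of an arc to an endpoint of an arc. The algebra $A(\Delta)$ has a basis consisting of the boundary paths and one idempotent $e_\ell$ for each $\ell\in\Delta$. Two boundary paths multiply by concatenation if the first ends at the point where the second starts, and to zero otherwise. Using the gradings, we make $\eta$ tangent to the arcs. A boundary path $q$ then has degree $|q|=-w_\eta(q)$.

Thus $A(\Delta)=\Bbbk Q/I$, where the vertices of $Q$ are the arcs, the arrows are the minimal boundary paths, and $I$ is generated by paths of length two. The algebras $A(\Delta)$ are exactly the homologically smooth graded gentle algebras \cite{HKK,LP,OPS}, and $(S,M,\eta,\Delta)$ is called a \emph{surface model} of $A(\Delta)$. We write $J$ for the ideal generated by the arrows. Since $I$ is generated by paths, $\bigcap_rJ^r=0$.

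\begin{Lem}\label{Lem:homology}
A finite set of disjoint graded arcs is an admissible dissection if and only if the classes of the arcs form a basis of $\h_1(S,N;\F_2)$.
\end{Lem}

\begin{proof}
Let $L$ be the union of the arcs, and use coefficients in $\F_2$. The homology of $(N\cup L,N)$ lies in degree $1$ and has the arcs as a basis. The homology of $(S,N)$ also lies in degree $1$, because $M$ and $N$ are nonempty. By the exact sequence of the triple, the classes form a basis if and only if $\h_*(S,N\cup L)=0$. By excision, this means that $\h_*(R,\partial R\setminus M)=0$ for each piece $R$ of $S$ cut along $L$.

A disc with one stop satisfies this condition. Conversely, the vanishing of $\h_2$ forces $R$ to have a stop, and the vanishing of $\h_1$ forces $\partial R\setminus M$ to be connected. So $R$ has one boundary circle and one stop. It then has the homology of the interval $\partial R\setminus M$, so it is a disc.
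\end{proof}

The next statement corresponds to \cite[Proposition 3.4]{JSW}. For the passage from an isomorphism to its linear part, compare \cite{BZ,Ga}.

\begin{Prop}\label{Prop:reconstruct}
Let $\Delta$ and $\Delta'$ be admissible dissections of $(S,M,\eta)$ and $(S',M',\eta')$. Suppose that $\theta\colon A(\Delta)\to A(\Delta')$ is an isomorphism of graded algebras which matches the vertex idempotents. Then some orientation preserving homeomorphism $S\to S'$ takes $M$ to $M'$ and the homotopy class of $\eta$ to that of $\eta'$.
\end{Prop}

\begin{proof}
We first show that the graded bound quivers $(Q,I)$ and $(Q',I')$ are isomorphic. If there is only one vertex, the algebra is $\Bbbk$ or $\Bbbk[y]$, and this is clear. Assume that there are at least two.

Every arrow which is not a loop is sent into $J'$. A loop $y$ has $y^2\neq0$ by smoothness. By gentleness, there is a non-loop arrow $\alpha$ at the same vertex with $y\alpha\in I$ or $\alpha y\in I$. Applying $\theta$ and taking the terms of least length shows that $\theta(y)\in J'$. The same holds for $\theta^{-1}$, so $\theta(J)=J'$.

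Let $(t_{\alpha,\alpha'})$ be the matrix of $J/J^2\to J'/J'^2$ in the bases of arrows. A nonzero term of its determinant gives a bijection $\sigma\colon Q_1\to Q_1'$ with $t_{\alpha,\sigma(\alpha)}\ne0$ for all $\alpha$. It preserves sources, targets and degrees. If the path $\alpha\beta$ lies in $I$, then $\sigma(\alpha)\sigma(\beta)$ lies in $I'$. Indeed, otherwise it would occur in $\theta(\alpha)\theta(\beta)=0$ with the nonzero coefficient $t_{\alpha,\sigma(\alpha)}t_{\beta,\sigma(\beta)}$. Since $\dim J^2/J^3=\dim J'^2/J'^3$, the map $\sigma$ is a bijection on relations.

Each side of an arc meets at most one incoming arrow and at most one outgoing arrow. An incoming $\alpha$ and an outgoing $\beta$ lie on the same side exactly when $\alpha\beta\in I$. So the bound quiver determines the oriented polygons and their gluing, and $\sigma$ is induced by an orientation preserving homeomorphism matching arcs and stops. The two line fields are tangent to the arcs and have the same winding number along each arrow. As $S$ deformation retracts onto the union of the arcs and the arrows, they are homotopic.
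\end{proof}

\subsection{Indecomposable objects and coverings}

Let $\W=\W(S,M,\eta)$ be the partially wrapped Fukaya category. Each graded open curve $\gamma$ defines an object $X_\gamma\in\W$, called a \emph{string object}. Up to isomorphism it depends only on the homotopy class of the graded curve, and its shifts correspond to the gradings of $\gamma$.

\begin{Thm}[{\cite[Sections 3 and 4.1, Theorem 4.3]{HKK}; see also \cite{LP}}]\label{Thm:HKK}
Let $\Delta$ be an admissible dissection of $(S,M,\eta)$.
\begin{enumerate}[\rm(a)]
\item There is a triangle equivalence $\W\simeq\per(A(\Delta))$ which sends $X_\ell$ to $e_\ell A(\Delta)$ for $\ell\in\Delta$. Every object is a twisted complex, that is, an iterated extension of shifts of the $X_\ell$. Up to triangle equivalence, $\D(A(\Delta))$ does not depend on $\Delta$.
\item Up to homotopy, an open curve $\gamma$ is a concatenation of arcs $\ell_1,\dots,\ell_r\in\Delta$ in which consecutive arcs are joined by boundary paths, traversed in either direction. The object $X_\gamma$ is the twisted complex whose terms are shifts of $X_{\ell_1},\dots,X_{\ell_r}$ and whose differential is the sum of these boundary paths.
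\item The indecomposable objects of $\W$ are the string objects and the band objects recalled below.
\end{enumerate}
\end{Thm}

The objects of \cite{HKK} are pushed forward from discs and annuli, as follows. Fix $\Delta$. Let $p\colon\wt S\to S$ be the universal covering or a covering with infinite cyclic fundamental group, and lift $M$, $\eta$ and $\Delta$ to $\wt S$. A \emph{core} is a finite union $\Sigma$ of polygons of $\wt S$ whose inclusion is a homotopy equivalence. It is a disc or an annulus, and every compact subset of $\wt S$ lies in a core.

Along each arc of the frontier of $\Sigma$ we attach a thin bigon carrying a new stop. Then $\Sigma$ is a graded surface with stops, and the lifted arcs in it form an admissible dissection. Projecting arcs and boundary paths defines a triangle functor
\[
p_*\colon\W(\Sigma)\longrightarrow\W .
\]
By Theorem \ref{Thm:HKK}(b), it sends the object of an open curve to the object of its projection.

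Now let $\wt S$ be the covering defined by a primitive closed curve of winding number zero. A core $\Sigma$ is then an annulus. It has a \emph{radial} admissible dissection, whose arcs all join the two boundary circles. The algebra of this dissection has no relations, its quiver is a cycle with some orientation, and we may grade it in degree zero. The curve, with a grading and an indecomposable local system, defines an object $Y\in\W(\Sigma)$, compatibly with enlarging $\Sigma$. In terms of a radial dissection, $Y$ is a shift of a finite dimensional module on which \emph{all arrows act invertibly}; the monodromy around the cycle records the local system. The objects $p_*Y$ are the \emph{band objects}.

\begin{Lem}\label{Lem:cover}
For every core $\Sigma$, the functor $p_*$ is faithful. For $Y\in\W(\Sigma)$ and a graded open curve $\gamma$ in $S$, we have
\begin{equation}\label{eq:cover}
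\Hom^*(X_\gamma,p_*Y)\cong\bigoplus_{\wt\gamma}\Hom^*(X_{\wt\gamma},Y).
\end{equation}
Here $\wt\gamma$ runs over the lifts of $\gamma$, and each summand is computed in any core containing $\Sigma$ and $\wt\gamma$.
\end{Lem}

\begin{proof}
Each component of $\wt S\setminus\Sigma$ is simply connected and is attached to $\Sigma$ along one arc. If a boundary path left $\Sigma$ and came back, it would join the two ends of such an arc. The component would then be a disc without stops, although it contains a polygon. So enlarging $\Sigma$ does not change the morphism complexes between twisted complexes.

Let $Z$ and $Y$ be twisted complexes on $\wt S$. The morphism complex from $p_*Z$ to $p_*Y$ has a basis of triples consisting of a term of $Z$, a term of $Y$, and a boundary path or idempotent between their projections. Such a path has a unique lift once the lift of either its first or its last arc is fixed. Hence the triples whose path lifts to a path between the two given terms span a subcomplex, and so do the remaining triples. The first subcomplex is the morphism complex from $Z$ to $Y$, so $p_*$ is faithful.

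Finally, each triple for the pair $(X_\gamma,p_*Y)$ lifts to a triple for $(X_{\wt\gamma},Y)$ for exactly one lift $\wt\gamma$. This gives \eqref{eq:cover}.
\end{proof}

\subsection{Computations in an annulus and in a disc}

The two computations below are special cases of the familiar dictionary between morphisms and intersections, and between cones and resolutions of crossings; see \cite{OPS}. Both reduce to representations of a quiver without relations.

\begin{Lem}\label{Lem:band}
Let $\delta$ be a small arc which cuts off one stop. Then $\Hom^*(X_\delta,X)=0$ for every band object $X$.
\end{Lem}

\begin{proof}
Write $X=p_*Y$ as above. A lift $\wt\delta$ cuts off one stop of any core containing it. In a radial dissection of that core, the polygon of this stop is bounded by two arcs, one arrow $\alpha$, and the segment carrying the stop. So $X_{\wt\delta}$ is a shift of the cone of $\alpha$. As $\alpha$ acts invertibly on $Y$, we get $\Hom^*(X_{\wt\delta},Y)=0$. Now apply \eqref{eq:cover}.
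\end{proof}

Let $\Sigma$ be a core of the universal covering. Two distinct marked intervals $u,v$ of the disc $\Sigma$ are joined by a unique arc $uv$. We write $X_{uv}\in\W$ for the image of its object under $p_*$, which is defined up to shift. The arcs starting at one marked interval $a$ form an admissible dissection of $\Sigma$. Its algebra is the path algebra of a linearly oriented quiver of type $A$, which we grade in degree zero. Its indecomposable projectives $P_u$, corresponding to the arcs $au$, form a chain of submodules. We order the marked intervals cyclically in the direction in which $P_u$ increases. This direction is determined by the orientation and does not depend on $a$.

\begin{Lem}\label{Lem:quad}
Let $a,b,c,d$ be distinct marked intervals of $\Sigma$, in cyclic order. For suitable gradings there are exact triangles in $\W$
\begin{gather}
X_{ab}\longrightarrow X_{ac}\longrightarrow X_{bc}\longrightarrow X_{ab}[1],\label{eq:tri}\\
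X_{ac}\longrightarrow X_{ad}\oplus X_{bc}\longrightarrow X_{bd}\xrightarrow{\ f\ } X_{ac}[1],\label{eq:quad}
\end{gather}
with $f\neq0$. There is also a nonzero morphism $g\colon X_{ac}\to X_{bd}$ which factors through $X_{ad}$ and through $X_{bc}$.
\end{Lem}

\begin{proof}
We have $0\neq P_b\subsetneq P_c\subsetneq P_d$. By Theorem \ref{Thm:HKK}(b), the arcs $bc$ and $bd$ correspond to $P_c/P_b$ and $P_d/P_b$. Consider the exact sequences
\[
0\to P_b\to P_c\to P_c/P_b\to0,\qquad 0\to P_c\to P_d\oplus P_c/P_b\to P_d/P_b\to0 .
\]
The second does not split, since $P_c$ is isomorphic to neither of the indecomposable middle summands. The natural map $P_c\to P_d/P_b$ is nonzero and factors through each of them. Apply the faithful functor $p_*$.
\end{proof}

Two open curves in $S$, possibly equal, are called \emph{linked} if they are homotopic to the projections of the diagonals $ac$ and $bd$, for some $\Sigma$ and $a,b,c,d$ as in Lemma \ref{Lem:quad}. The following fact is standard.

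\begin{Lem}\label{Lem:linked}
Let $\gamma_1,\dots,\gamma_n$ be pairwise non-homotopic open curves such that no pair $\gamma_i,\gamma_j$ with $i\le j$ is linked. Then they are homotopic to pairwise disjoint arcs.
\end{Lem}

\begin{proof}
The disc with two stops has only one open curve, which is an arc. For any other surface, thicken the stops to intervals and delete the rest of the boundary. The result can be glued from ideal hyperbolic triangles. The marked intervals become spikes and the non-stopped boundary components become cusps.

Represent the $\gamma_i$ by complete geodesics. If these are simple and disjoint, truncating them gives the required arcs, after pushing any boundary geodesic slightly inwards. Otherwise two lifts to the universal covering cross. Being geodesics, they cross exactly once and have four distinct ideal endpoints. In a core containing both truncated lifts, their ends therefore alternate on four distinct marked intervals, and the curves are linked.
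\end{proof}

\section{The behavior of dissections under triangle equivalences}

In this section we fix a triangle equivalence
\[
F\colon\W=\W(S,M,\eta)\longrightarrow\W'=\W(S',M',\eta')
\]
and prove the following result.

\begin{Thm}\label{Thm:dissection}
There are admissible dissections $\{\ell_1,\dots,\ell_n\}$ of $S$ and $\{\gamma_1,\dots,\gamma_n\}$ of $S'$ such that $F(X_{\ell_i})\cong X_{\gamma_i}$ for all $i$.
\end{Thm}

\subsection{Avoiding band objects}

\begin{Prop}\label{Prop:strings}
There is an admissible dissection $\Delta$ of $S$ such that $F(X_\ell)$ is a string object for every $\ell\in\Delta$.
\end{Prop}

\begin{proof}
Let $\delta$ be an arc cutting off one stop of $S'$, and put
\[
\T=\{X\in\W\mid\Hom^*(X_\delta,F(X))=0\}.
\]
This is a thick subcategory, and $\T\neq\W$ because it does not contain $F^{-1}(X_\delta)$. By Theorem \ref{Thm:HKK}(c) and Lemma \ref{Lem:band}, it suffices to find $\Delta$ with $X_\ell\notin\T$ for all $\ell\in\Delta$.

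Choose $\Delta$ with as few arcs in $\T$ as possible, and suppose that there is at least one. Not all of its arcs lie in $\T$, since they generate $\W$. The quiver is connected, so some arrow $\alpha$ joins, in one direction or the other, an arc $\ell$ with $X_\ell\notin\T$ and an arc $m$ with $X_m\in\T$.

Inside the polygon containing $\alpha$, draw an arc $m'$ running parallel to the concatenation of $\ell$, $\alpha$ and $m$. It cuts off a disc without stops whose sides are the three distinct arcs $\ell,m,m'$. Deleting $m$ glues this disc along one side to a disc with one stop. Hence replacing $m$ by $m'$ gives another admissible dissection.

By Theorem \ref{Thm:HKK}(b), shifts of $X_\ell$, $X_m$ and $X_{m'}$ form an exact triangle. So $X_{m'}\notin\T$, which contradicts the choice of $\Delta$.
\end{proof}

\begin{Ex}
One cannot take an arbitrary $\Delta$. For the annulus with one stop on each boundary circle and winding number zero, $\W$ is the bounded derived category of coherent sheaves on $\mathbb P^1$. One dissection consists of $\mathcal O$ and the skyscraper sheaf at $0$. An automorphism of $\mathbb P^1$ moving $0$ to $1$ sends the latter to a band object.
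\end{Ex}

\subsection{Excluding crossings}

Let $\Delta=\{\ell_1,\dots,\ell_n\}$ be as in Proposition \ref{Prop:strings}, with $F(X_{\ell_i})\cong X_{\gamma_i}$. Put $A=A(\Delta)$, and identify $\W$ with $\per(A)$ and $X_{\ell_i}$ with $e_iA$. Define the \emph{length} of $X\in\W'$ by
\[
\lambda(X)=\dim_\Bbbk\h^*\big(F^{-1}(X)\lot_AA/J\big).
\]
It is finite, invariant under shifts and additive on direct sums, and $\lambda(X_{\gamma_i})=1$.

\begin{Lem}\label{Lem:length}
The length has the following properties.
\begin{enumerate}[\rm(a)]
\item For an exact triangle $X\to Y\to Z\to X[1]$, the integer $\lambda(X)+\lambda(Z)-\lambda(Y)$ is even and non-negative.
\item If a nonzero morphism $X_{\gamma_i}\to X_{\gamma_j}[k]$ factors through $U$, then $\lambda(U)\geq1$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) This integer is twice the rank of the connecting map in the long exact sequence.

(b) Suppose that $\lambda(U)=0$. The left module $A/J^r$ has a finite filtration whose quotients are shifts of summands of $A/J$. Hence $F^{-1}(U)\lot_AA/J^r=0$ for all $r$. The given morphism corresponds to left multiplication by a nonzero element $x\in e_jAe_i$, and it becomes zero after tensoring with $A/J^r$. So $x\in\bigcap_rJ^r=0$, a contradiction.
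\end{proof}

\begin{Prop}\label{Prop:nocrossing}
No pair $\gamma_i,\gamma_j$ with $i\leq j$ is linked.
\end{Prop}

\begin{proof}
Otherwise Lemma \ref{Lem:quad} applies in $S'$, with $X_{ac}$ and $X_{bd}$ shifts of $X_{\gamma_i}$ and $X_{\gamma_j}$. Both have length $1$. By \eqref{eq:quad} and Lemma \ref{Lem:length}(a),
\[
\lambda(X_{ad})+\lambda(X_{bc})\leq2 .
\]
Lemma \ref{Lem:length}(b), applied to $g$, shows that both summands are positive. Thus $\lambda(X_{ad})=\lambda(X_{bc})=1$. The same argument for $b,c,d,a$ gives $\lambda(X_{ab})=\lambda(X_{cd})=1$. Now all three terms of the triangle \eqref{eq:tri} have length $1$, which contradicts the parity statement in Lemma \ref{Lem:length}(a).
\end{proof}

\subsection{The proof of Theorem \ref{Thm:dissection}}

It remains to compare the $\gamma_i$ with the group $H'=\h_1(S',N';\F_2)$. We use an easy part of the relation between $K_0$ and homology from \cite{HKK}.

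\begin{proof}[Proof of Theorem \ref{Thm:dissection}]
Choose any admissible dissection $\Delta'$ of $S'$, with algebra $B$ and arrow ideal $J_B$. For $X\in\W'\simeq\per(B)$, put
\[
[X]=\sum_{m\in\Delta'}\dim_\Bbbk\h^*\big(X\lot_B(B/J_B)e_m\big)\cdot[m]\ \in H'.
\]
This class is additive on exact triangles. The differential in Theorem \ref{Thm:HKK}(b) vanishes modulo $J_B$, so $[X_\gamma]=[\gamma]$ for every open curve $\gamma$.

By Theorem \ref{Thm:HKK}(a), every object of $\W'$ is an iterated extension of shifts of the objects $F(X_{\ell_i})\cong X_{\gamma_i}$. This applies to $X_m$ for $m\in\Delta'$, and the classes $[m]$ form a basis of $H'$ by Lemma \ref{Lem:homology}. So $[\gamma_1],\dots,[\gamma_n]$ span $H'$, and
\[
\dim H'\leq n=\dim\h_1(S,N;\F_2).
\]
The same reasoning for $F^{-1}$ gives the opposite inequality. Hence the $[\gamma_i]$ form a basis of $H'$, and in particular the $\gamma_i$ are pairwise non-homotopic. By Proposition \ref{Prop:nocrossing} and Lemma \ref{Lem:linked}, we may take them to be disjoint arcs. By Lemma \ref{Lem:homology}, they form an admissible dissection.
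\end{proof}

\section{The derived classification of graded gentle algebras}

We can now prove the main theorem.

\begin{Thm}\label{Thm:main}
For $i=1,2$, let $A_i$ be a homologically smooth graded gentle algebra with surface model $(S_i,M_i,\eta_i,\Delta_i)$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\D(A_1)$ and $\D(A_2)$ are triangle equivalent.
\item $\W(S_1,M_1,\eta_1)\simeq\per(A_1)$ and $\W(S_2,M_2,\eta_2)\simeq\per(A_2)$ are triangle equivalent.
\item There is an orientation preserving homeomorphism $\varphi\colon S_1\to S_2$ with $\varphi(M_1)=M_2$ and with $\varphi_*(\eta_1)$ homotopic to $\eta_2$.
\end{enumerate}
\end{Thm}

\begin{proof}
(i)$\Rightarrow$(ii). Restrict the equivalence to compact objects.

(ii)$\Rightarrow$(iii). Let $F$ be an equivalence, and let $\Delta=\{\ell_j\}$ and $\Gamma=\{\gamma_j\}$ be the dissections given by Theorem \ref{Thm:dissection}. By Theorem \ref{Thm:HKK}(a), $F$ induces an isomorphism of graded algebras
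\[
A(\Delta)\cong\bigoplus_{j,k}\Hom^*(X_{\ell_j},X_{\ell_k})\cong\bigoplus_{j,k}\Hom^*(X_{\gamma_j},X_{\gamma_k})\cong A(\Gamma)
\]
which matches the vertex idempotents. Apply Proposition \ref{Prop:reconstruct}.

(iii)$\Rightarrow$(i). This is the argument of \cite{HKK,LP}. Grade the arcs of $\varphi(\Delta_1)$ by means of a homotopy from $\varphi_*(\eta_1)$ to $\eta_2$. They form an admissible dissection of $(S_2,M_2,\eta_2)$ with algebra $A_1$, and Theorem \ref{Thm:HKK}(a) applies.
\end{proof}

By \cite[Corollary 1.10]{LP}, condition (iii) is equivalent to the equality of the numerical invariants defined in \cite[Section 1]{LP}. This gives the numerical form of the classification, as in \cite{JSW}.

\begin{Cor}
The following data form a complete derived invariant of a homologically smooth graded gentle algebra with surface model $(S,M,\eta,\Delta)$:
\begin{itemize}
\item the multiset of pairs $(\#(M\cap C),w_\eta(C))$ over the boundary components $C$, which determines the genus;
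\item in genus one, the greatest common divisor of the winding numbers of the non-separating simple closed curves;
\item in higher genus, whether $\eta$ comes from a vector field, and the Arf invariant of $\eta$ when it is defined.
\end{itemize}
\end{Cor}

\section{Existence of silting objects}\label{Sec:silting}

This section depends only on Section \ref{Sec:prelim}. Its aim is the following result of \cite{JSW}.

\begin{Thm}\label{Thm:silting}
The category $\W(S,M,\eta)$ has a silting object if and only if both of the following hold.
\begin{enumerate}[\rm(1)]
\item Every non-stopped boundary component has non-negative winding number.
\item If $S$ is a one-holed torus with one stop, then some non-separating simple closed curve has nonzero winding number.
\end{enumerate}
\end{Thm}

\subsection{Winding numbers}

We use three elementary facts. First, the winding numbers of the boundary circles of a pair of pants add up to $-2$, by the Poincar\'e--Hopf theorem.

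Second, on a one-holed torus $T$, a line field differs from a translation invariant one by a class in $\h^1(T;\Z)$. So the winding numbers of non-separating simple closed curves are the values of a linear form on $\h_1(T;\Z)$.

Third, let $\ell$ be an arc with both ends on one marked interval, and let $\varepsilon_\ell$ be the boundary path between its ends. Let $\widehat\ell$ be the simple closed curve which follows $\varepsilon_\ell$ and returns along $\ell$. Its two corners are left quarter turns, so
\begin{equation}\label{eq:loop}
|\varepsilon_\ell|=1-w_\eta(\widehat\ell\,).
\end{equation}

\begin{Rem}
In terms of $A(\Delta)$, condition (1) says that every oriented cycle with all powers nonzero has degree at most $0$. By Lemma \ref{Lem:homology}, a dissection of the torus in (2) consists of two arcs with alternating ends. Its quiver has arrows $\alpha,\gamma\colon1\to2$ and $\beta\colon2\to1$, with relations $\alpha\beta$ and $\beta\gamma$. By \eqref{eq:loop} and linearity, (2) fails exactly for this algebra with $|\alpha|+|\beta|=|\beta|+|\gamma|=1$. This is the form of the theorem in \cite[Theorem 6.1]{JSW}.
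\end{Rem}

\subsection{The proof of Theorem \ref{Thm:silting}}

\begin{proof}[Proof of the `if' part]
It suffices to find an admissible dissection whose arrows all have degree at most $0$, since $A(\Delta)$ is then silting. A loop of the quiver which goes round a non-stopped boundary component has degree at most $0$ by (1). We call such loops \emph{harmless}.

\emph{Case 1: $\#M\geq2$.} We construct a totally ordered dissection in which every arrow goes forward or is a harmless loop; compare \cite{CS}. Regrading the arcs in order then makes all degrees non-positive.

If $S$ has genus zero and all stops lie on one boundary component, join one marked interval to each of the other components of $N$ by disjoint arcs. These have the required property.

Otherwise, there is a non-separating arc $\ell$ joining two different marked intervals. Place each end of $\ell$ just after the stop at which its interval begins, and cut along $\ell$. The new surface is connected and has larger Euler characteristic. It has the same stops and the same non-stopped boundary components as $S$. By induction, it has a dissection of the required kind. Push the ends of its arcs forward along the boundary, past the two copies of $\ell$, and then add $\ell$. This gives an admissible dissection of $S$ in which no arrow ends at $\ell$, and all new arrows start at $\ell$. We put $\ell$ first.

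\emph{Case 2: $\#M=1$.} Let $g$ be the genus. We first find disjoint simple closed curves $s_1,\dots,s_g$ with connected complement and nonzero winding numbers. If $S$ is a one-holed torus, this is condition (2). Otherwise, start with any $g$ disjoint simple closed curves with connected complement, and suppose that $w_\eta(s_i)=0$. Cut $S$ along all of the curves. The cut surface has a boundary circle $t$, not a copy of $s_i$, with $w_\eta(t)\geq0$: take a non-stopped boundary component, or one of the two copies of some $s_j$ with $j\neq i$. Choose a pair of pants bounded by $t$, a copy of $s_i$, and a third curve $s$. Then $w_\eta(s)=-2-w_\eta(t)\neq0$, and replacing $s_i$ by $s$ keeps the complement connected. Repeating this gives the required curves.

As in \cite{JSW}, take a dissection whose ends occur along the marked interval in the order
\[
x_1\,y_1\,x_1\,y_1\ \cdots\ x_g\,y_g\,x_g\,y_g\ z_1\cdots z_r,
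\]
where the arcs $z_j$ lead to the non-stopped boundary components. By the change of coordinates principle \cite[Section 1.3]{FM}, we may assume that $\widehat x_i$ is isotopic to $s_i$. The arcs $x_i,y_i$ lie in a one-holed torus $T_i$, and the $T_i$ can be taken disjoint. The linear form given by $w_\eta$ on $\h_1(T_i;\Z)$ is nonzero. Diffeomorphisms of $T_i$ fixing its boundary realise all of $\mathrm{SL}_2(\Z)$, so after applying one we have $w_\eta(\widehat x_i)>0$ and $w_\eta(\widehat y_i)>0$.

By \eqref{eq:loop}, $\varepsilon_{x_i}$ and $\varepsilon_{y_i}$ now have degree at most $0$. Regrade $y_i$ so that the middle arrow of the block $x_iy_ix_iy_i$ has degree $0$. The other two arrows of the block then have degree at most $0$. Finally, regrade whole blocks and the arcs $z_j$ in turn so that the arrows connecting them have degree $0$. The remaining arrows are harmless loops.
\end{proof}

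\begin{proof}[Proof of the `only if' part]
If a silting object exists, then $\Hom(X,Y[n])=0$ for $n\gg0$, for any two objects $X$ and $Y$. So the degrees in $A(\Delta)$ are bounded above. Considering the powers of the cycle round a non-stopped boundary component gives (1).

Suppose that (2) fails. Let $\delta$ be the arc cutting off the stop, which is the only separating arc of $S$. We claim that every indecomposable object $X$ other than a shift of $X_\delta$ has $\Hom(X,X[n])\neq0$ for some $n>0$.
\begin{itemize}
\item If $X=p_*Y$ is a band object, then $Y$ corresponds to a nonzero finite dimensional $\Bbbk[t^{\pm1}]$-module. It therefore has a non-split self-extension, and $p_*$ is faithful.
\item If $X=X_\gamma$ and $\gamma$ is not homotopic to an arc, then $\gamma$ is linked with itself by Lemma \ref{Lem:linked}. Lemma \ref{Lem:quad} gives nonzero morphisms $X\to X[k]$ and $X[k]\to X[1]$ for some $k$. One of $k$ and $1-k$ is positive.
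\item If $X=X_\ell$ for a non-separating arc $\ell$, then $\ell$ belongs to an admissible dissection. By \eqref{eq:loop}, $\varepsilon_\ell$ is a nonzero endomorphism of degree $1$.
\end{itemize}
Morphism spaces in $\W$ are finite dimensional here, so a silting object would be a direct sum of shifts of $X_\delta$. But $X_\delta$ does not generate $\W$, since band objects exist and are orthogonal to it by Lemma \ref{Lem:band}.
\end{proof}

\end{document}
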